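\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\del}{\partial}
\newcommand{\bX}{{\del X}}
\newcommand{\cinf}{C^\infty}
\newcommand{\hD}{\hat\Delta}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{The resolvent of a conformally compact metric at all energies}
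\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the resolvent kernel of a conformally compact metric at every energy in the continuous spectrum, with no assumption on the curvature at infinity. The only possible exception is the bottom of the continuous spectrum, where we identify the obstruction. The construction is locally uniform in the energy and gives the optimal modulus of continuity at the boundary. We deduce that the generalized eigenfunctions are complete and that the scattering matrix is unitary. We also show that the range of the curvature at infinity determines a natural boundary for the resolvent, and that the bottom of the continuous spectrum can be an eigenvalue.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that $X$ is a compact connected manifold with boundary, of dimension $n+1\ge2$, and that $x$ is a defining function for $\bX$. On the interior $X^\circ$ we consider a \textit{conformally compact} metric
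$$
g=\frac{\bar g}{x^2},
$$
where $\bar g$ is a smooth metric on $X$. At a point $y\in\bX$ the sectional curvatures have the limit $-\alpha(y)^2$, with $\alpha=|dx|_{\bar g}$. We write $\alpha_0$ and $\alpha_1$ for the minimum and maximum of $\alpha$ on $\bX$, and put $\lambda_j=n^2\alpha_j^2/4$. The Laplacian of $g$ on functions is $\Delta\ge0$, and $R(\lambda)=(\Delta-\lambda)^{-1}$. The spectrum was determined by Mazzeo.

\begin{theorem}\label{mazzeo}\cite{Ma88,Ma91}
The operator $\Delta$ has essential spectrum $[\lambda_0,\infty)$, and no eigenvalue of $\Delta$ exceeds $\lambda_0$.
\end{theorem}

The behavior of $R(\lambda)$ at infinity is governed by the indicial root
$$
\sigma=\frac n2+\nu,\qquad \nu=\sqrt{\frac{n^2}4-\frac\lambda{\alpha^2}}.
$$
For real $\lambda$, the function $x^\sigma$ oscillates over the \textit{scattering set} $W_\lambda=\{\alpha^2<4\lambda/n^2\}\subset\bX$. The root is smooth away from the \textit{crossover set} $\Lambda=\{\alpha^2=4\lambda/n^2\}$. Borthwick developed the scattering theory for variable $\alpha$ and proved the following. Here $\dot\cinf(X)$ denotes the smooth functions that are flat at $\bX$.

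\begin{theorem}\label{borthwick}\cite{Bo}
\textup{(a)} In the parameter $\zeta$ given by $\lambda=\alpha_0^2\zeta(n-\zeta)$, the operator $R:\dot\cinf(X)\to\cinf(X^\circ)$ continues meromorphically to the complement of the set $\Gamma$ on which $\sigma$ takes a value in $\frac12(n-\mathbb N_0)$.

\textup{(b)} For $\lambda>\lambda_0$ the limit $R(\lambda+i0)$ exists, and it defines a pseudodifferential scattering matrix on $W_\lambda$.

\textup{(c)} If $\lambda_0<\lambda<\lambda_1$ and $2\sqrt\lambda/n$ is a regular value of $\alpha$, then the kernel of $R(\lambda+i0)$ is polyhomogeneous away from the diagonal, on a space obtained from $X\times X$ by blowing up copies of $\Lambda$ and of the diagonal of $\bX$.
\end{theorem}

The hypothesis in (c) is what makes the blow-up possible. It fails at each critical value of $\alpha$, where $\Lambda$ can be as wild as a Cantor set, and \cite[\S7]{Bo} regards the full resolvent as out of reach in that case. The construction is also made at one fixed energy. In this paper we construct the resolvent kernel with no hypothesis on $\alpha$, locally uniformly in $\lambda$. Put
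$$
\omega(t)=t^{1/2}\log(2+1/t).
$$
The results are as follows.

\begin{enumerate}
\item For $\im\lambda\ge0$, outside an exceptional set $\calZ$, the kernel is
$$
R(\lambda;z,z')=(\alpha\alpha')^{\frac{n-1}2}\rho^{\sigma}{\rho'}^{\sigma'}\bigl[\Phi(\nu',\tau)+B(\lambda;z,z')\bigr]
$$
(Theorem \ref{kernel}). Here $\rho$ and $\rho'$ define the left and right faces of the usual stretched product, $\tau=4\rho\rho'$, and the explicit function $\Phi$ comes from the Green's function of hyperbolic space. Away from the lifted diagonal, $B$ has modulus of continuity $\omega$ on $X\times X$, vanishes on the diagonal of $\bX$, and is continuous in $\lambda$. The set $\calZ$ consists of the eigenvalues below $\lambda_0$ and possibly $\lambda_0$ itself. The modulus $\omega$ is optimal, and the estimates fail near each point of $\calZ$.

\item Outgoing solutions have a complete asymptotic expansion at every boundary point and every energy (Theorem \ref{expansion}). They are conormal with respect to the vector fields that are logarithmic along $\Lambda$ (Proposition \ref{conormal}). At regular points and at nondegenerate critical points of $\alpha$ in $\Lambda$, the expansion proceeds in half-integer powers and logarithms (Theorem \ref{phg}). For a Morse function $\alpha$ this covers all crossover points at all energies.

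\item The boundary values of the resolvent on $W_\lambda$ give a unitary spectral representation of $\Delta$ above $\lambda_0$, and the scattering matrix is unitary for every $\lambda>\lambda_0$ (Theorem \ref{unitary}).

\item Two exceptions in the theorems quoted above cannot be removed. If $\bX$ is connected and $\alpha$ is not constant, then $[\lambda_0,\lambda_1]$ is a natural boundary for the resolvent (Theorem \ref{natural}). There are also metrics for which $\lambda_0$ is an eigenvalue (Theorem \ref{threshold}).
\end{enumerate}

We do not try to resolve the singularities of $\sigma$. Conjugation by $x^\sigma$ produces an operator whose relevant indicial root is identically zero, and in which $\sigma$ appears only as a first order coefficient of class $C^{1/2}$. That is enough regularity for Levi's method of freezing coefficients.

There are two limits to what we prove. At the regular energies, Theorem \ref{borthwick}(c) also gives joint polyhomogeneous expansions as both variables tend to the same boundary point. Our substitute at general energies is a finite sum of explicit integrals with a bounded remainder, and we do not claim joint polyhomogeneity. Secondly, we do not study the real intervals contained in $\Gamma$.

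For constant $\alpha$ the resolvent was constructed by Mazzeo--Melrose \cite{MM}, and the scattering matrix was analyzed by Joshi--S\'a Barreto \cite{JS}. Guillarmou \cite{Gu} determined when the continuation reaches the whole plane, and Bouclet \cite{Bou} proved that $\lambda_0$ is then never an eigenvalue. For variable $\alpha$, S\'a Barreto--Wang \cite{SW} obtained resolvent estimates at high energy, where $\Lambda$ is empty. Kumura \cite{Ku} and Ito--Skibsted \cite{IS} proved limiting absorption principles for broad classes of ends, and Krainer--Mendoza \cite{KM} treated variable indicial roots of wedge operators. Our regularization of $\sigma$ is taken from \cite{Bo}. In the variable $x^2$, the conjugated operator resembles the Kimura operators whose H\"older theory is due to Epstein--Mazzeo \cite{EM}. The expansions of \S\ref{asymsec} follow the pattern of Bers \cite{Be}.

\section{Indicial roots}\label{indsec}

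Extend $\alpha$ to a positive smooth function on $X$, and put $\tilde g=\alpha^2\bar g$ and $\hat g=\tilde g/x^2$. Then $|dx|_{\tilde g}=1$ on $\bX$. Unless marked otherwise, gradients and (bilinear) inner products of covectors refer to $\hat g$. A \textit{0-derivative} is a product of smooth vector fields vanishing on $\bX$. Since $\hat g$ has bounded geometry, interior elliptic estimates for 0-derivatives hold uniformly on its unit balls. The Laplacians of $\hat g$ and $\tilde g$ are related by
\begin{equation}\label{hatlap}
\hD=x^2\tilde\Delta+(n-1)x\pair{dx,d\,\cdot\,}_{\tilde g}.
\end{equation}
In particular $|d\log x|^2=1+O(x)$ and $\hD\log x=n+O(x)$. The conformal transformation law gives
\begin{equation}\label{pdef}
P:=\alpha^{-\frac{n+3}2}(\Delta-\lambda)\alpha^{\frac{n-1}2}=\hD-\frac{n^2}4+w+q,\qquad w=\frac{n^2}4-\frac\lambda{\alpha^2},
\end{equation}
where $q\in x\cinf(X)$ is real.

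We always assume $\im\lambda\ge0$, and a real $\lambda$ stands for $\lambda+i0$. The constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ are locally uniform in $\lambda$. As in \cite{Bo}, we extend the indicial root to $X$ by
$$
\nu=\sqrt{w-ix},\qquad\sigma=\frac n2+\nu,\qquad \re\nu\ge0\ge\im\nu.
$$
This function is smooth in $X^\circ$ and of class $C^{1/2}$ on $X$. Our main object is
$$
L=L(\lambda)=x^{-\sigma}Px^\sigma.
$$

\begin{lemma}\label{coeffs}
We have
$$
L=\hD-2\sigma\pair{\tfrac{dx}x,d\,\cdot\,}+\pair{b,d\,\cdot\,}+c,
$$
where $b$, $c$ and all their 0-derivatives are $O(\omega(x))$. The 0-derivatives of $\nu$ of positive order are $O(x^{1/2})$. Moreover $\nu$, $b$ and $x^{-1/4}c$ depend continuously on $\lambda$ in the supremum norm.
\end{lemma}

\begin{proof}
The 0-derivatives of $\nu^2$ of positive order are $O(x)$, and $|\nu^2|\ge x$. This gives the bounds for $\nu$. With $\varphi=\sigma\log x$ we find
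$$
b=-2\log x\,d\nu,\qquad c=\hD\varphi-\pair{d\varphi,d\varphi}+w-\tfrac{n^2}4+q.
$$
Because $\sigma(n-\sigma)+w-n^2/4=ix$, each term that survives in $c$ contains a factor $x$ or a 0-derivative of $\nu$. Each logarithm is accompanied by a derivative of $\nu$. The bounds for $b$ and $c$ follow. Finally, $\nu$ is jointly continuous up to $\bX$, while $b$ and $x^{-1/4}c$ are jointly continuous in the interior and tend to zero uniformly at $\bX$.
\end{proof}

Let $\eta$ denote either of the weights $t^{1/4}$ and $\omega(t)$. Both are increasing and $\eta(t)/t$ is decreasing. For bounded $a>0$, the sums over dyadic $t$ satisfy
\begin{equation}\label{dyadic}
\sum_{t\le a}\eta(t)\lesssim\eta(a),\qquad\sum_{t\ge a}\eta(t)t^{-s}\lesssim\eta(a)a^{-s}\quad(s\ge1).
\end{equation}

\begin{definition}
Define the Banach spaces
$$
\calY_\eta=\eta(x)L^\infty,\qquad\calX_\eta=\{v\in L^\infty:\ |\nabla v|,\ \hD v\in\calY_\eta\}.
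$$
The subscript is dropped when $\eta=t^{1/4}$. A function $u$ is \textit{outgoing} if $x^{-\sigma}u\in\calX$.
\end{definition}

By Lemma \ref{coeffs}, $L:\calX_\eta\to\calY_\eta$ is bounded, and $L:\calX\to\calY$ is norm continuous in $\lambda$. We use two standard facts. First, a function with $|\nabla v|\lesssim\eta(x)$ extends to $X$ with modulus of continuity $C\eta$. To compare two points at $\tilde g$-distance $t$, integrate along a path that crosses between them at height $t$ above them. Second, if $v\in\calX_\eta$ and all 0-derivatives of $Lv$ are $O(\eta(x))$, then so are all 0-derivatives of $v$ of positive order. This follows from interior estimates for $v-v(z_0)$ on the unit ball about $z_0$.

\section{Parametrix construction}\label{parsec}

A prime denotes evaluation at the second variable $z'$, and derivatives act in $z$ unless stated otherwise. Extend $\tilde g$ across $\bX$. Choose a smooth symmetric function $\ell^2$ on $X\times X$ which equals the squared $\tilde g$-distance near the diagonal and is positive off the diagonal. Put
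$$
r^2=\ell^2+4xx',\quad\rho=\frac xr,\quad\rho'=\frac{x'}r,\quad\tau=4\rho\rho',\quad\kappa=\frac r\ell=(1-\tau)^{-1/2}.
$$
Then $r\approx x+x'+\ell$, $|\nabla r|\lesssim\rho r$ and $|\nabla\tau|\lesssim\rho/\kappa$. Where $\kappa\ge2$ we have $x\approx x'\approx r$, and $1/\kappa$ is comparable to the $\hat g$-distance. Let $m=2\re\sigma\ge n$. Since $|\nu-\nu'|\lesssim r^{1/2}$,
\begin{equation}\label{swap}
t^m\approx t^{m'}\quad\text{whenever } r\lesssim t\lesssim1.
\end{equation}

In the upper half-space, with $\ell$ the Euclidean distance, the hyperbolic Green's function for a constant $\sigma=n/2+\nu$ is $(\rho\rho')^\sigma\Phi(\nu,\tau)$, where
$$
\Phi(\nu,\tau)=\frac{\Gamma(\frac n2+\nu)}{2\pi^{n/2}\,\Gamma(1+\nu)}\,{}_2F_1\bigl(\tfrac n2+\nu,\tfrac12+\nu;1+2\nu;\tau\bigr)
$$
(see \cite{MM}). The function $\Phi$ is holomorphic for $\re\nu>-1/2$ and smooth for $0\le\tau<1$. It satisfies $|\Phi|\lesssim\kappa^n$ and $|\del_\tau^j\Phi|\lesssim\kappa^{n-1+2j}$ for $j=1,2$.

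From now on kernels act with respect to the complex measure $d\mu=x^{2\sigma}d\hat g$. Our parametrix $K_0$ and its majorant $H$ are
$$
K_0(z,z')=r^{-2\sigma'}\Phi(\nu',\tau),\qquad H(z,z')=r^{-m'}\kappa^n.
$$

\begin{lemma}\label{error}
We have $LK_0=I-E$, where the kernel of $E$ is smooth in the interior off the diagonal, and
$$
|K_0|\lesssim H,\qquad|\nabla K_0|\lesssim\rho H,\qquad|E|\lesssim\omega(x)H.
$$
\end{lemma}

\begin{proof}
The first two bounds follow from those for $\Phi$, $r$ and $\tau$. Taylor expansion along $\tilde g$-geodesics gives
\begin{gather*}
|d\ell^2|^2_{\tilde g}=4\ell^2+O(\ell^4),\qquad\tilde\Delta\ell^2=-2(n+1)+O(\ell^2),\\
\pair{d\ell^2,dx}_{\tilde g}=2(x-x')+O(\ell^2).
\end{gather*}
For $\psi=\ell^2/(2xx')$, these formulas and (\ref{hatlap}) yield
$$
|d\log\psi|^2=1+\frac2\psi+O(x),\qquad\hD\log\psi=-n-\frac{n-1}\psi+O(x).
$$
In hyperbolic space the same identities hold without error. Now $G=(xx')^{\sigma'}K_0$ is the hyperbolic Green's function of parameter $\sigma'$, regarded as a function of $\psi$. Since $\psi\del_\psi=-\tau(1-\tau)\del_\tau$, its first two derivatives in $\log\psi$ are $O((xx')^{m'/2}H)$. Also $2\psi$ is asymptotic to the squared $\hat g$-distance as $z\to z'$, so $G$ has the same flux there as in the model. Hence
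$$
\bigl(\hD-\sigma'(n-\sigma')\bigr)G=\delta_{z'}+O\bigl(x(xx')^{m'/2}H\bigr).
$$
Conjugate this by $x^{\sigma'}$. We obtain $L'K_0={x'}^{-2\sigma'}\delta_{z'}+O(xH)$, where $L'$ differs from $\hD-2\sigma'\pair{dx/x,d\,\cdot\,}$ by a function that is $O(x)$. By Lemma \ref{coeffs},
$$
|(L-L')K_0|\lesssim\bigl(r^{1/2}+\omega(x)\bigr)|\nabla K_0|+\omega(x)|K_0|\lesssim\omega(x)H,
$$
because $r^{1/2}\rho\lesssim x^{1/2}$.
\end{proof}

The next lemma contains all the integral estimates that we need.

\begin{lemma}\label{integrals}
For a function $f$ let
$$
I_0(z)=\int H(z,\cdot)\,|f|\,|d\mu|,\qquad I_1(z)=\int\rho(z,\cdot)H(z,\cdot)\,|f|\,|d\mu|.
$$

\textup{(a)} If $|f|\le\eta(x)$, then $I_0\lesssim1$ and $I_1\lesssim\eta(x)$.

\textup{(b)} Fix $z'$, and suppose that $|f|\le\omega(x)r^{-s}\kappa^a$ with $0\le s\le m'$ and $0\le a\le n$. Here $r$ and $\kappa$ have $z'$ as second argument. Then, uniformly in $z'$,
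$$
I_0\lesssim r^{-(s-1/4)_+}\kappa^{(a-1/2)_+}.
$$
If $s\ge1$, then also $I_0\lesssim\omega(r)r^{-s}\kappa^a$ and $I_1\lesssim\omega(x)r^{-s}\kappa^a$.
\end{lemma}

\begin{proof}
Let $z''$ be the variable of integration. For any $z_0$, any $t\lesssim1$ and $0\le a\le n$,
\begin{equation}\label{box}
\int_{r(z_0,z'')\le t}\eta(x'')\,\kappa(z_0,z'')^a\,|d\mu(z'')|\lesssim\eta(t)\,t^{m(z_0)}.
\end{equation}
Indeed, on this set (\ref{swap}) and $m\ge n$ give ${x''}^{m''}\lesssim t^{m(z_0)}(x''/t)^n$. The measure ${x''}^nd\hat g$ is comparable to $dx''dy''/x''$, and $\kappa^a$ is uniformly integrable on unit balls of $\hat g$.

For (a), divide $X$ into dyadic shells $r(z,z'')\approx t$, with $x\lesssim t\lesssim1$. By (\ref{swap}) and (\ref{box}), a shell contributes $O(\eta(t))$ to $I_0$ and $O(x\eta(t)/t)$ to $I_1$. Now apply (\ref{dyadic}).

For (b), write $r=r(z,z')$, fix a small $\epsilon>0$, and consider three regions.

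Where $r(z'',z')\le\epsilon r$, both $r(z,z'')$ and $\ell(z,z'')$ are comparable to $r$. Thus $H(z,z'')\approx r^{-m'}$. By (\ref{box}) centered at $z'$, the shell $r(z'',z')\approx t$ contributes $O(r^{-m'}t^{m'-s}\omega(t))$ to $I_0$. The sum over $t\le r$ is $O(\omega(r)r^{-s})$.

Where $r(z'',z')>\epsilon r$ and $\kappa(z'',z')\ge2$, the quantities $x''$, $r(z'',z')$ and $r(z,z'')$ are all comparable to $r$. The contribution to $I_0$ is at most a constant times
$$
\omega(r)r^{-s}\int_{\kappa(z'',z')\ge2}\kappa(z,z'')^n\kappa(z'',z')^a\,d\hat g\lesssim\omega(r)r^{-s}\kappa^{(a-1/2)_+},
$$
by the usual bound for a convolution of powers in dimension $n+1$. In these two regions $I_1$ has an extra factor $x/r$, and $x\omega(r)/r\lesssim\omega(x)$.

In the remaining region use the shells $r(z,z'')\approx t$. There $r(z'',z')\gtrsim\max(r,t)$, so a shell contributes $O(\omega(t)\max(r,t)^{-s})$ to $I_0$. The sum is $O(r^{-(s-1/4)_+})$, and it is $O(\omega(r)r^{-s})$ if $s\ge1$. The contribution to $I_1$ is $O(r^{-s}\sum_{t\gtrsim x}x\omega(t)/t)=O(\omega(x)r^{-s})$.
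\end{proof}

\begin{proposition}\label{param}
The operators $K_0:\calY_\eta\to\calX_\eta$ and $E:\calY\to\calY_\omega$ are bounded, and $E$ is compact on $\calY$. The kernels of the powers of $E$ satisfy
\begin{equation}\label{powers}
|E^{j+1}|\lesssim\omega(x)\,r^{-(m'-j/4)_+}\kappa^{(n-j/2)_+}.
\end{equation}
In particular, for large $N$,
\begin{equation}\label{smoothing}
\norm{E^Nf}_{\calY_\omega}\lesssim\int|f|\,|d\mu|.
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{error} and \ref{integrals}(a) bound $K_0f$, $\nabla K_0f$ and $Ef$. The equation $LK_0f=f-Ef$ then bounds $\hD K_0f$. The image under $E$ of the unit ball of $\calY$ is uniformly $O(\omega(x))=o(x^{1/4})$. It is equicontinuous on compact subsets of $X^\circ$, since the kernel of $E$ is continuous off the diagonal and, by (\ref{box}), uniformly integrable near the diagonal and near $x'=0$. So $E$ is compact. The bound (\ref{powers}) follows by induction from Lemma \ref{integrals}(b).
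\end{proof}

\section{Boundary asymptotics}\label{asymsec}

Fix $p\in\bX$, and take coordinates $z=(x,y)$ centered at $p$ in which $\tilde g(p)$ is Euclidean. Freezing the coefficients of $L$ gives
$$
L_p=-(x\del_x)^2-2\nu(p)\,x\del_x-x^2\sum\del_{y_i}^2,\qquad T=L_p-L.
$$
Let $\varrho=x/|z|$. We write $\calB^s$ for the functions, defined near $p$ and smooth in $x>0$, which together with all their 0-derivatives are $O(\varrho^{1/4}|z|^s)$. We write $v\in\calA^s$ if $v=O(|z|^s)$ and $x\del_xv,\ x\del_{y_i}v\in\calB^s$. For $s>0$ the index $s-$ denotes the intersection over all smaller indices, and $\calA^{0-}$ means $\calA^0$.

The coefficients of the derivatives in $T$ are $O(\omega(|z|))$, and $T1=O(\omega(x))$. Their 0-derivatives obey the same bounds, so
\begin{equation}\label{tgain}
T:\calA^{s-}\to\calB^{(s+1/2)-}.
\end{equation}
An element of $\calA^{s-}$ or $\calB^{s-}$ is \textit{log-homogeneous} of degree $s$ if it is a finite sum $\sum_l(\log|z|)^la_l$, with each $a_l$ homogeneous of degree $s$ and in $\calA^s$ or $\calB^s$ respectively. A \textit{null polynomial} is a polynomial annihilated by $L_p$.

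\begin{lemma}\label{model}
\textup{(a)} If $v\in\calA^0$ and $L_pv=0$, then $v$ is smooth up to the boundary near $p$, and the homogeneous terms of its Taylor series are null polynomials. A null polynomial that vanishes on $x=0$ is zero.

\textup{(b)} If $s>0$ and $f\in\calB^{s-}$, then $L_pv=f$ has a solution $v\in\calA^{s-}$.

\textup{(c)} If in addition $f$ is log-homogeneous of degree $s$, then $v$ may be chosen so as well.
\end{lemma}

\begin{proof}
Let $K_p$ be the kernel $K_0$ for the flat half-space with constant root $\nu(p)$. It is an exact fundamental solution for $L_p$, and the operator it defines commutes with dilations. Away from $z=z'$ it is smooth in $z$ up to $x=0$.

(a) For a cutoff $\chi$ equal to one near $p$, Green's formula gives $\chi v=K_pL_p(\chi v)$. The boundary term at $x=\epsilon$ tends to zero because $\re\nu(p)\ge0$ and the 0-derivatives of $\chi v$ and $K_p$ tend to zero. The function $L_p(\chi v)$ is $O(x)$ and supported away from $p$, so $v$ is smooth near $p$. Since $L_p$ preserves degree, each Taylor term is null. A null polynomial $\sum x^jq_j(y)$ satisfies $j(j+2\nu(p))q_j=-\sum_i\del_{y_i}^2q_{j-2}$, so it is determined by $q_0$.

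(b) Cut $f$ off near $p$. Let $k=\lceil s\rceil-1$ and $k<s'<s$. Choose $\beta\in\cinf_c(\frac12,2)$ with $\int\beta\,dt/t=1$, and put
\begin{equation}\label{gk}
G_kf=\int_0^\infty(1-\Pi_k)b_t\,\frac{dt}t,\qquad b_t=K_p\bigl(\beta(|z|/t)f\bigr),
\end{equation}
where $\Pi_k$ takes the Taylor polynomial of degree $k$ at $p$. Lemma \ref{integrals}(a) for the model, together with scaling, gives $|b_t|\lesssim t^{s'}$ and $|\nabla b_t|\lesssim\varrho^{1/4}t^{s'}$. On $|z|\le t/4$ the ordinary derivatives of $b_t$ of order $j$ are $O(t^{s'-j})$. Therefore
$$
|(1-\Pi_k)b_t|+\varrho^{-1/4}|\nabla(1-\Pi_k)b_t|\lesssim t^{s'}\min\bigl((|z|/t)^k,(|z|/t)^{k+1}\bigr),
$$
and the integral of the right side is $O(|z|^{s'})$. By (a) the subtracted polynomials are null, so $L_pG_kf=f$. Interior estimates control the higher 0-derivatives.

(c) Let $f=(\log|z|)^la$ with $a$ homogeneous, and now take $k=\lfloor s\rfloor$. For small $\epsilon>0$ the same estimates show that $v_\epsilon=G_k(|z|^\epsilon a)$ converges without a cutoff. By scaling,
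$$
v_\epsilon(z)=\int_0^\infty t^{s+\epsilon}\bigl[(1-\Pi_k)K_p(\beta(|z|)|z|^\epsilon a)\bigr](z/t)\,\frac{dt}t,
$$
which is homogeneous of degree $s+\epsilon$. This integral is holomorphic near $\epsilon=0$, except that for $s=k$ the top Taylor term contributes a simple pole from $t<1$. The coefficient of $\epsilon^l$ in the Laurent series of $l!\,v_\epsilon$ is log-homogeneous of degree $s$ and solves $L_pv=f$.
\end{proof}

In the rest of this section $v\in\calX$ and $Lv\in\dot\cinf(X)$. Equivalently, $u=\alpha^{(n-1)/2}x^\sigma v$ is outgoing and $(\Delta-\lambda)u\in\dot\cinf(X)$. By \S\ref{indsec} we have $v\in\calA^0$ at each $p$.

\begin{theorem}\label{expansion}
At every $p\in\bX$ there are $v_j\in\calA^{(j/2)-}$, with $v_0=v(p)$, such that
$$
v-\sum_{i<j}v_i\in\calA^{(j/2)-}\quad\text{for all }j.
$$
For $j\ge1$, the term $v_j$ is the solution of $L_pv_j=Tv_{j-1}$ given by (\ref{gk}), plus a homogeneous null polynomial of degree $j/2$ when $j$ is even. The estimates are uniform in $p$.
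\end{theorem}

\begin{proof}
Put $v_{-1}=0$. Suppose that $v_i$ has been found for $i<j$, with remainder $e_j\in\calA^{(j/2)-}$. Then
$$
L_pe_j=Tv_{j-1}+(Te_j+Lv).
$$
By (\ref{tgain}) and Lemma \ref{model}(b), the two terms on the right are $L_pa$ and $L_pa'$, with $a\in\calA^{(j/2)-}$ and $a'\in\calA^{((j+1)/2)-}$. For $j=0$ we take $a=0$. By Lemma \ref{model}(a), $e_j-a-a'$ is smooth, and its Taylor series has no term of degree less than $j/2$. Let $q_j$ be the term of degree $j/2$, with $q_j=0$ for odd $j$. Then $v_j=a+q_j$ completes the step.

Each estimate involves finitely many seminorms of $v$ and of the coefficients. These are bounded uniformly when the coordinates depend smoothly on $p$.
\end{proof}

\begin{corollary}\label{flat}
If $v$ vanishes on an open subset of $\bX$, then it vanishes to infinite order there.
\end{corollary}

\begin{proof}
Let $p$ lie in the subset, and suppose $v_i=0$ for $i<j$. Then $v_j$ is a homogeneous null polynomial of degree $j/2$, or zero. Its restriction to $x=0$ is $o(|y|^{j/2})$, so $v_j=0$ by Lemma \ref{model}(a). Thus $v=O(|z|^\infty)$, locally uniformly in $p$.
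\end{proof}

Now let $\lambda$ be real and $p\in\Lambda$. Suppose that $w|_\bX$ is a homogeneous polynomial of degree $k\ge1$ in some coordinates $y$ centered at $p$. This holds with $k=1$ at a regular point of $\alpha$. By the Morse lemma it holds with $k=2$ at a nondegenerate critical point. After a linear change of $y$ and a suitable extension to the interior, $\tilde g(p)$ is Euclidean. We use the homogeneous extension of the root,
$$
\nu_*=\sqrt{w(0,y)-ix|z|^{k-1}}.
$$

\begin{theorem}\label{phg}
Under this assumption $v_*=x^{\nu-\nu_*}v$ has an expansion $v_*\sim v(p)+\sum_{j\ge1}h_j$, where $h_j$ is log-homogeneous of degree $j/2$. The remainder after the terms of degree less than $j/2$ lies in $\calA^{(j/2)-}$. If $k=1$, then for fixed $y$, as $t\to0$,
\begin{equation}\label{sharp}
v(0,ty)=v(p)\Bigl(1+\sqrt{w(0,y)}\;t^{1/2}\log(1/t)\Bigr)+O(t^{1/2}).
\end{equation}
\end{theorem}

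\begin{proof}
We have $\nu-\nu_*=O(x^{1/2})$, and the 0-derivatives of $\nu_*$ of positive order are $O(\varrho^{1/2}|z|^{k/2})$. So $v_*\in\calA^0$, and (\ref{tgain}) holds for $T_*=L_p-x^{-n/2-\nu_*}Px^{n/2+\nu_*}$.

As in Lemma \ref{coeffs}, the coefficients of $T_*$ are polynomials in smooth functions, in $\nu_*$ and $x|z|^{k-1}$, and in 0-derivatives of $\nu_*$, possibly multiplied by $\log x=\log|z|+\log\varrho$. The factor $\varrho^{1/2}$ absorbs $\log\varrho$. Expand the smooth functions in Taylor series. It follows that $T_*$ takes a log-homogeneous term of degree $s$ to an asymptotic sum of log-homogeneous terms of degrees $s+j/2$, $j\ge1$.

Suppose that the expansion is known modulo $\calA^{(j/2)-}$. Then $L_pv_*$ is a finite log-homogeneous sum modulo $\calB^{((j+1)/2)-}$. Solve for these terms by Lemma \ref{model}(b),(c), and subtract the solutions from $v_*$. What is left is smooth by Lemma \ref{model}(a), and its Taylor series completes the induction.

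For (\ref{sharp}), let $k=1$ and $A=\nu_*\log x$. The term of degree $1/2$ in $T_*1$ is $-L_pA$, so $L_ph_1=-v(p)L_pA$. Since $t^{-1/2}A(tz)=A(z)+\nu_*(z)\log t$, the function
$$
t^{-1/2}h_1(tz)-h_1(z)+v(p)\,\nu_*(z)\log t
$$
is annihilated by $L_p$. It is therefore smooth. It is also log-homogeneous of degree $1/2$, so it vanishes. Restricting to $x=0$, where $v_*=v$, gives (\ref{sharp}).
\end{proof}

\section{Limiting absorption}\label{lasec}

\begin{lemma}\label{index}
For both weights $\eta$, the operator $L:\calX_\eta\to\calY_\eta$ is Fredholm of index zero. It is invertible if $\im\lambda>0$, and then
\begin{equation}\label{rl}
R(\lambda)=\alpha^{\frac{n-1}2}x^\sigma L^{-1}x^{-\sigma}\alpha^{-\frac{n+3}2}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{param}, $E^2$ is compact on $\calY_\eta$. The range of $L$ contains that of $I-E^2$, so it is closed and of finite codimension. Multiplication by $c$ is compact from $\calX_\eta$ to $\calY_\eta$, by the Arzel\`a--Ascoli theorem, and $L-c$ is norm continuous in $\lambda$. The index of a semi-Fredholm operator is stable under compact and under small perturbations \cite[IV.5]{Ka}. Hence the index of $L$ is independent of $\lambda$.

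Let $\im\lambda>0$. Then $\re\nu$ is bounded below by a positive constant, so $x^\sigma L^\infty\subset L^2$. Since $\Delta$ is essentially self-adjoint, $P$ has no $L^2$ null solution. Thus $L$ is injective.

A functional $\Theta$ annihilating the range of $L$ satisfies $\Theta=\Theta E^N$. By (\ref{smoothing}) it has the form $\Theta f=\int fv\,d\mu$ with $v\in L^\infty$. Testing on $L\cinf_c(X^\circ)$ shows that $P(x^\sigma v)=0$, so $v=0$. Thus $L$ is onto, and (\ref{rl}) follows from (\ref{pdef}).
\end{proof}

Let $h_0$ be the metric induced by $\bar g$ on $\bX$, and put $k_\lambda=(\lambda-n^2\alpha^2/4)^{1/2}$ on $W_\lambda$.

\begin{lemma}\label{pairing}
Let $\lambda$ be real and $u$ outgoing. With $\phi=(\Delta-\lambda)u$ and $f=x^{-\sigma}u|_\bX$,
$$
\im\int u\bar\phi\,dg=\int_{W_\lambda}k_\lambda|f|^2\,dh_0.
$$
\end{lemma}

\begin{proof}
On $x=\epsilon$ we have $u=x^\sigma(f+o(1))$, and the inward unit normal derivative of $u$ is $x^\sigma(\alpha\sigma f+o(1))$. By Green's formula the left side is the limit of
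$$
-\int_{x=\epsilon}\alpha\,(\im\nu)\,\epsilon^{2\re\nu}|f|^2\,dh_0.
$$
At a point of $W_\lambda$ we have $\re\nu=O(\epsilon)$ and $-\alpha\im\nu\to k_\lambda$. Elsewhere $\im\nu\to0$. The lemma follows by dominated convergence.
\end{proof}

We use Mazzeo's unique continuation theorem \cite{Ma91} in the following form. A solution of $(\Delta-\lambda)u=0$ that vanishes to infinite order along a nonempty open subset of $\bX$ is identically zero. (A stronger form is used in \cite[\S6]{Bo}.)

Let $\calZ$ be the set of $\lambda$ for which $(\Delta-\lambda)u=0$ has a nonzero outgoing solution.

\begin{theorem}\label{lap}
The set $\calZ$ is closed. It consists of the eigenvalues below $\lambda_0$ and possibly $\lambda_0$. For $\lambda\notin\calZ$:

\textup{(a)} $L^{-1}:\calY\to\calX$ exists and is norm continuous in $\lambda$, so that (\ref{rl}) extends continuously to the real axis;

\textup{(b)} $L^{-1}:\calY_\omega\to\calX_\omega$ is bounded, locally uniformly in $\lambda$;

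\textup{(c)} the boundary values of the functions $L^{-1}f$, $f\in\cinf_c(X^\circ)$, are dense in $C(\bX)$.
\end{theorem}

\begin{proof}
By Lemma \ref{index}, $\calZ$ is real and $L$ is invertible on both scales of spaces off $\calZ$. Norm continuity of $L:\calX\to\calY$ shows that $\calZ$ is closed and proves (a).

Let $u$ be an outgoing null solution. If $\lambda>\lambda_0$, then $W_\lambda$ is nonempty and $x^{-\sigma}u$ vanishes on it by Lemma \ref{pairing}. Corollary \ref{flat} and unique continuation give $u=0$. If $\lambda<\lambda_0$, then $u\in L^2$. Conversely, at a real $\lambda\notin\calZ$ the pairing $(R(\lambda+i\epsilon)\phi,\phi)$ stays bounded for every $\phi\in\cinf_c(X^\circ)$, so $\lambda$ is not an eigenvalue.

For (b), let $\lambda\to\lambda_*\notin\calZ$. By Lemma \ref{coeffs},
$$
\norm v_{\calX_\omega}\lesssim\norm{L(\lambda_*)v}_{\calY_\omega}\lesssim\norm{L(\lambda)v}_{\calY_\omega}+\norm v_{L^\infty}+o(1)\norm v_{\calX_\omega}.
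$$
The middle term is controlled by the first because of (a), and the last can be absorbed.

For (c), let $a\in\cinf(X)$. Then $La$ is smooth in the interior and $O(\omega(x))$, so it is a limit in $\calY$ of functions in $\cinf_c(X^\circ)$. Apply $L^{-1}$.
\end{proof}

For real $\lambda$, call a real vector field $V$ \textit{logarithmic} if it is smooth on $X$, tangent to $\bX$, and satisfies $Vw\in w\cinf(X)+x\cinf(X)$. Let $\calV$ be the set of these. Away from $\Lambda$ the last condition is empty. At a regular energy $\calV$ consists of the vector fields tangent to $\bX$ and $\Lambda$. At a nondegenerate critical point it includes the Euler field in Morse coordinates.

\begin{proposition}\label{conormal}
Let $\lambda\notin\calZ$ be real, $\phi\in\dot\cinf(X)$ and $V_1,\dots,V_k\in\calV$. Then
$$
V_1\cdots V_k\bigl(x^{-\sigma}R(\lambda)\phi\bigr)\in\calX_\omega.
$$
\end{proposition}

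\begin{proof}
Let $\calX^\infty$ and $\calY^\infty$ be the subspaces of $\calX_\omega$ and $\calY_\omega$ in which all 0-derivatives of positive order are $O(\omega(x))$. Put $\theta=x/\nu^2$, so that $|\theta|\le1$ and $|\nu\theta|\le x^{1/2}$. Let $\calS=\cinf(X)[\theta]$. For $V\in\calV$ we have $V\nu\in\nu\calS$, $V\theta\in\theta\calS$ and $V\log x\in\cinf(X)$. If $V$ vanishes on $\bX$, then $V\nu\in\nu\theta\calS$. It follows that the bounds for $b$ and $c$ in Lemma \ref{coeffs} survive repeated differentiation by $\calV$, and that $\sigma$ stays bounded. Hence every iterated commutator of $L$ with elements of $\calV$ maps $\calX^\infty$ to $\calY^\infty$.

Suppose that $v\in\calX^\infty$, that $f=Lv$, and that $Vf\in\calY^\infty$. If $\Psi_t$ is the flow of $V$, then
$$
L(\Psi_t^*v-v)=\Psi_t^*f-f-\int_0^t\Psi_s^*[V,L]\Psi_{t-s}^*v\,ds,
$$
which is $O(t)$ in $\calY_\omega$. By Theorem \ref{lap}(b), $\Psi_t^*v-v$ is $O(t)$ in $\calX_\omega$. So $Vv\in\calX_\omega$, and interior estimates give $Vv\in\calX^\infty$.

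Start from $v=L^{-1}f$ with $f\in\dot\cinf(X)$ and argue by induction on $k$. The function $LV_1\cdots V_kv$ is the sum of $V_1\cdots V_kf$ and of iterated commutators applied to fewer than $k$ derivatives of $v$. The preceding argument therefore applies at each step.
\end{proof}

\section{Resolvent kernel}\label{kersec}

Let $K$ be the kernel of $L^{-1}$ with respect to $d\mu$. By (\ref{rl}), the kernel of $R(\lambda)$ with respect to $dg$ is $(\alpha\alpha')^{(n-1)/2}x^\sigma{x'}^{\sigma'}K$. It is symmetric for $\im\lambda>0$, and hence by continuity for all $\lambda\notin\calZ$. So $K$ is symmetric, and it is smooth in the interior off the diagonal. We can now prove the main result.

\begin{theorem}\label{kernel}
Let $g$ be any conformally compact metric, and let $\im\lambda\ge0$, $\lambda\notin\calZ$. In particular $\lambda$ may be any real number greater than $\lambda_0$. The resolvent kernel is
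$$
R(\lambda;z,z')=(\alpha\alpha')^{\frac{n-1}2}\rho^\sigma{\rho'}^{\sigma'}\bigl[\Phi(\nu',\tau)+B(\lambda;z,z')\bigr],
$$
and the following hold locally uniformly in $\lambda$.

\textup{(a)} $|B|\lesssim\omega(r)\kappa^n$.

\textup{(b)} For $\chi\in\cinf_c([0,1))$, the function $\chi(\tau)B$ extends to $X\times X$ with modulus of continuity $C\omega$. It is jointly continuous in $(\lambda,z,z')$.

\textup{(c)} For large $N$, the kernel $K$ differs from $\sum_{j<N}K_0E^j$ by a bounded function.

\noindent
If $\lambda$ is real and $\Lambda$ contains a regular point of $\alpha$, then $\omega$ cannot be replaced in \textup{(b)} by any modulus that is $o(\omega)$. The bound \textup{(a)} is not uniform along any sequence tending to a point of $\calZ$.
\end{theorem}

\begin{proof}
From $LK_0=I-E$ we get
$$
L^{-1}=\sum_{j<N}K_0E^j+L^{-1}E^N.
$$
By (\ref{smoothing}) and Theorem \ref{lap}(b), the last term is bounded from $L^1(|d\mu|)$ to $\calX_\omega$. So its kernel is bounded and has gradient $O(\omega(x))$. This proves (c).

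For $j\ge1$, (\ref{powers}) gives $|E^j|\lesssim\omega(x)H$, so Lemma \ref{integrals}(b) applies with $s=m'\ge1$ and $a=n$. Since $\omega(r)H\gtrsim1$, the difference $J=K-K_0$ satisfies
\begin{equation}\label{jest}
|J|\lesssim\omega(r)H,\qquad|\nabla J|\lesssim\omega(x)H.
\end{equation}
By definition
$$
B=r^{\sigma+\sigma'}K-\Phi(\nu',\tau)=r^{\sigma+\sigma'}J+(r^{\sigma-\sigma'}-1)\Phi(\nu',\tau).
$$
Now $r^{\sigma-\sigma'}-1=O(\omega(r))$, so (a) follows from (\ref{swap}) and (\ref{jest}).

For (b) we work where $\kappa$ is bounded. There
$$
|\nabla r^{\sigma+\sigma'}|\lesssim r^{m'}(\rho+\omega(x)),\qquad|\nabla r^{\sigma-\sigma'}|\lesssim\omega(x),\qquad|\nabla\Phi|+|\nabla\tau|\lesssim\rho.
$$
Since $\rho\,\omega(r)\lesssim\omega(x)$, we obtain $|\nabla_z(\chi B)|\lesssim\omega(x)$. The symmetry of $K$ gives
$$
B(z,z')=B(z',z)+\Phi(\nu,\tau)-\Phi(\nu',\tau).
$$
The difference of the last two terms is $O(r^{1/2})$, and its gradient in $z'$ is $O({x'}^{1/2}+r^{1/2}\rho')$. Thus $|\nabla_{z'}(\chi B)|\lesssim\omega(x')$. The two gradient bounds give the modulus of continuity. The functions $\chi B$ are therefore equicontinuous, and by Theorem \ref{lap}(a) they depend continuously on $\lambda$ as distributions in the interior. Joint continuity follows from the Arzel\`a--Ascoli theorem.

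Suppose that $p\in\Lambda$ is a regular point of $\alpha$. By Theorem \ref{lap}(c) there is $z'\in X^\circ$ with $K(p,z')\ne0$. After removing a neighborhood of $z'$ with a cutoff, we can apply (\ref{sharp}) to $K(\cdot,z')$. The factor $r^{\sigma+\sigma'}$ is nonzero and of class $C^{1/2}$ in $z$, and $\tau=0$ for $z\in\bX$. So $B(\cdot,z')$ varies by at least a constant times $\omega(t)$ over a distance $t$ from $p$.

Finally, suppose that (a) is uniform along $\lambda_j\to\lambda$, and that $v\in\calX$ satisfies $L(\lambda)v=0$. Then $|K|\lesssim H$ uniformly, and Lemma \ref{integrals}(a) gives $\norm v_{L^\infty}\lesssim\norm{L(\lambda_j)v}_\calY\to0$. Hence $\lambda\notin\calZ$.
\end{proof}

For fixed $z'\in X^\circ$, the same cutoff shows that Theorems \ref{expansion} and \ref{phg} and Proposition \ref{conormal} describe the kernel near $\bX$ as a function of $z$.

\section{Scattering matrix}\label{scatsec}

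For $\lambda>\lambda_0$ let $\calH_\lambda=L^2(W_\lambda,\pi^{-1}k_\lambda\,dh_0)$. For $\phi\in\dot\cinf(X)$ define
$$
\calF_+(\lambda)\phi=x^{-\sigma}R(\lambda)\phi\big|_{W_\lambda},\qquad\calF_-(\lambda)\phi=\overline{\calF_+(\lambda)\bar\phi}.
$$
Theorem \ref{lap}(c) shows that both maps take $\cinf_c(X^\circ)$ to a dense subspace of $\calH_\lambda$. By Lemma \ref{pairing} and the symmetry of the resolvent kernel,
\begin{equation}\label{stone}
\norm{\calF_+(\lambda)\phi}^2=\norm{\calF_-(\lambda)\phi}^2=\frac1\pi\im\,(R(\lambda)\phi,\phi).
\end{equation}

The scattering matrix of \cite[\S7]{Bo} is defined as follows. Given $a\in\cinf_c(W_\lambda)$, take a formal solution $u_1$ with leading term $x^{n-\sigma}a$, supported near the support of $a$. Then $\phi=(\Delta-\lambda)u_1\in\dot\cinf(X)$. The image $S_\lambda a$ is the coefficient of $x^\sigma$ over $W_\lambda$ in the eigenfunction $u_1-R(\lambda)\phi$.

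\begin{theorem}\label{unitary}
Each of $\calF_\pm$ extends to a unitary map from the spectral subspace of $\Delta$ for $(\lambda_0,\infty)$ onto $\int^\oplus_{(\lambda_0,\infty)}\calH_\lambda\,d\lambda$, and carries $\Delta$ to multiplication by $\lambda$. For every $\lambda>\lambda_0$, the scattering matrix extends to a unitary operator on $\calH_\lambda$, with $S_\lambda\calF_-(\lambda)=-\calF_+(\lambda)$.
\end{theorem}

\begin{proof}
By Stone's formula, Theorem \ref{lap}(a) and (\ref{stone}), the spectral measure of $\phi\in\cinf_c(X^\circ)$ on $(\lambda_0,\infty)$ is $\norm{\calF_\pm(\lambda)\phi}^2d\lambda$. So $\calF_\pm$ extends to an isometry of the spectral subspace which intertwines functions of $\Delta$ with multiplication operators.

Let $F$ be orthogonal to the range. The range is invariant under multiplication by bounded functions of $\lambda$. So for almost every $\lambda$, $F(\lambda)$ is orthogonal to $\calF_\pm(\lambda)\phi$ for all $\phi$ in a countable dense subset of $\cinf_c(X^\circ)$. These vectors are dense in $\calH_\lambda$, so $F=0$.

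By (\ref{stone}), the map $\calF_-(\lambda)\phi\mapsto-\calF_+(\lambda)\phi$ is a well-defined isometry with dense domain and range. It therefore extends to a unitary operator. In the definition of $S_\lambda$, the function $\bar u_1$ is outgoing, so $\bar u_1=R(\lambda)\bar\phi$. Hence $a=\calF_-(\lambda)\phi$ and $S_\lambda a=-\calF_+(\lambda)\phi$, and the unitary operator extends $S_\lambda$.
\end{proof}

\section{Natural boundary and threshold eigenvalues}\label{sharpsec}

The uniformity in Theorem \ref{lap} lets us show that the continuation in Theorem \ref{borthwick}(a) cannot cross the values of $n^2\alpha^2/4$.

\begin{theorem}\label{natural}
Let $p\in\bX$, and suppose that $\lambda_p=n^2\alpha(p)^2/4$ is not in $\calZ$. This is automatic if $\alpha(p)>\alpha_0$. Then $R(\lambda):\dot\cinf(X)\to\cinf(X^\circ)$ has no meromorphic continuation from $\im\lambda>0$ to a disc centered at $\lambda_p$. In particular, if $\bX$ is connected and $\alpha$ is not constant, no continuation exists across any point of $[\lambda_0,\lambda_1]$.
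\end{theorem}

\begin{proof}
Suppose that a continuation exists. By Theorem \ref{lap} it has no pole at $\lambda_p$, so it is holomorphic near a small closed disc $D$ about $\lambda_p$ that misses $\calZ$. By Theorem \ref{lap}(c), choose $\phi\in\cinf_c(X^\circ)$ so that $x^{-\sigma}R(\lambda_p)\phi$ is nonzero at $p$.

By transposition, $u_\lambda=R(\lambda)\phi$ extends to a holomorphic family of functionals on $\dot\cinf(X)$, and these solve $(\Delta-\lambda)u_\lambda=\phi$. The uniform boundedness principle and interior estimates give $|u_\lambda|\lesssim x^{-M}$ for some $M$ and all $\lambda\in D$.

In collar coordinates, fix a small $x$ and consider the holomorphic function
$$
U(\lambda)=x^{-n/2}u_\lambda(x,p).
$$
The following bounds have constants independent of $x$. First, $|U(\lambda_p)|\gtrsim1$. Second, on the closed upper half of $D$, Theorem \ref{lap}(a) gives
$$
|U(\lambda)|\lesssim x^{\re\nu(\lambda,p)},\qquad\nu(\lambda,p)=\alpha(p)^{-1}\sqrt{\lambda_p-\lambda}.
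$$
Third, $U$ is bounded on the diameter of the lower half-disc and is $O(x^{-M-n/2})$ on its arc. So in the lower half-disc the two-constants theorem gives
$$
\log|U(\lambda)|\le C+C|\lambda-\lambda_p|\log(1/x).
$$
Average the subharmonic function $\log|U|$ over the circle $|\lambda-\lambda_p|=t$. For some $c_0>0$ we find
$$
-C\le\log|U(\lambda_p)|\le C+\bigl(Ct-c_0\sqrt t\,\bigr)\log(1/x).
$$
Fix $t$ so small that $Ct<c_0\sqrt t$, and let $x\to0$. This is a contradiction.

For the last statement, the points $\lambda_p>\lambda_0$ fill $(\lambda_0,\lambda_1]$, and they accumulate at $\lambda_0$.
\end{proof}

Our final result shows that $\lambda_0$ can belong to $\calZ$ for every choice of $\alpha$, and that it can be an eigenvalue.

\begin{theorem}\label{threshold}
Every conformally compact metric can be changed conformally, on a compact subset of $X^\circ$, to a metric for which $\lambda_0\in\calZ$. If
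$$
\int_\bX(\alpha-\alpha_0)^{-1/2}\,dh_0<\infty,
$$
then $\lambda_0$ is an eigenvalue of the new metric. This condition holds, for example, when $n\ge2$ and the global minima of $\alpha$ are nondegenerate.
\end{theorem}

\begin{proof}
Let $\chi\in\cinf_c(X^\circ)$ equal one on a ball, and put $g_t=e^{2t\chi}g$ for $t\ge0$. For $g_t$ use the extension $e^{-t\chi}\alpha$, so that $\hat g$ does not depend on $t$. The operators $L_t(\lambda):\calX\to\calY$ are then norm continuous in $(t,\lambda)$.

Suppose that $L_t(\lambda_0)$ is invertible for every $t$. For each $t_1$ there is then $\delta>0$ such that no $g_t$ with $t\le t_1$ has an eigenvalue in $[\lambda_0-\delta,\lambda_0)$. The min-max values depend continuously on $t$. So the number of eigenvalues below $\lambda_0$ is finite and independent of $t$. But the Dirichlet eigenvalues of the ball are proportional to $e^{-2t}$, so by the min-max principle this number tends to infinity. The contradiction shows that $\lambda_0\in\calZ$ for some $g_t$.

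The corresponding outgoing solution $u$ satisfies $|u|^2dg_t\lesssim x^{2\nu(y)-1}dx\,dh_0$ near $\bX$, where $\nu(y)\approx(\alpha(y)-\alpha_0)^{1/2}$. Integration in $x$ shows that $u\in L^2$ when $1/\nu$ is integrable on $\bX$.
\end{proof}

\end{document}
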